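\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\init}{in}

\title[The smallest singular matroid strata]{The smallest singular matroid strata of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complex Grassmannians all of whose matroid strata are smooth, settling the $13$ cases left open by Corey and Luber. To do so we construct matroids of ranks $4$ and $5$ on ten elements whose realization spaces have nodes. We also construct a matroid of rank $4$ on ten elements whose realization space is $\Spec\C[x]/(x^2+x+1)^2$. It follows that ten is the least size of a matroid with a singular, or with a non-reduced, realization space over $\C$. Finally, we prove that the open Grassmannian $\Gr^\circ(d,n)$ is not sch\"on when $4\le d\le n-4$ and $n\ge10$.
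\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A matroid stratum of the complex Grassmannian $\Gr(d,n)$ is the locus where a prescribed set of Pl\"ucker coordinates vanishes and no other coordinate does~\cite{GGMS}.
Up to a torus factor, it is also the realization space of a matroid: the moduli space of $n$ points in $\PP^{d-1}$ with prescribed linear dependencies.
By Mn\"ev's universality theorem~\cite{Mnev,Lafforgue}, every singularity defined over $\mathbb Z$ occurs on some stratum, up to smooth morphisms.
In small Grassmannians, however, all strata are smooth.
We locate the boundary between these two behaviors.

Corey and Luber~\cite{CLsingular} found this boundary in rank $3$, where the first singular stratum has $n=12$.
They also proved that the strata of $\Gr(4,n)$ are smooth for $n\le9$.
Up to duality, their results leave undecided the $13$ pairs $(d,n)$ with
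\begin{equation}
\label{eq:open}
	4\le d\le n-d\le 8,\qquad n\ge10 .
\end{equation}
Their smoothness proofs use catalogues of matroids, which grow very quickly at this point: there are more than $4.8\cdot10^{9}$ matroids of rank $4$, and more than $3.2\cdot10^{12}$ of rank $5$, on ten elements~\cite{Mousa}.
We work instead with three symmetric configurations whose equations can be solved by hand.

\subsection{Three matroids on ten elements}

The matroid $Q_4$ has rank $4$ and consists of the vertices of a tetrahedron and two points on each of three lines.
The matroid $Q_5$ has rank $5$ and is defined by a matrix with entries $0,\pm1$.
The matroid $N$ has rank $4$ and consists of a triangular prism and four further points, arranged with a symmetry of order three.
All three are sparse paving, with $12$, $16$ and $15$ nonbases respectively (Propositions~\ref{prop:Q4}, \ref{prop:Q5} and~\ref{prop:N}).

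\subsection{Singular matroid strata}

We eliminate variables in a matrix chart of the Grassmannian until one equation remains.
For $Q_4$ and $Q_5$ this equation is a product of two factors that meet transversally inside the stratum, and for $N$ it is a perfect square (\S\ref{sec:equations}).
This gives our main result (Theorem~\ref{thm:main}): every pair in \eqref{eq:open} has a singular stratum.
Hence, for $d\le n/2$, all matroid strata of $\Gr(d,n)$ are smooth if and only if $d\le2$, or $d=3$ and $n\le11$, or $n\le9$.

In particular, the smallest matroids with singular realization spaces have exactly ten elements, and the same is true for non-reduced realization spaces.
The smallest examples of either kind known before had twelve elements.
The non-reduced one, also due to Corey and Luber, is described by K\"uhne and Larson~\cite[\S1]{KuhneLarson}.

\subsection{Tropicalization and initial degenerations}

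Let $\Gr^\circ(d,n)$ be the locus where all Pl\"ucker coordinates are nonzero.
It is called \emph{sch\"on} if all of its initial degenerations are smooth.
This holds for $d\le2$~\cite{Tevelev} and for $d=3$, $n\le8$~\cite{Corey,CLschon}.
Corey and Luber proved that it fails for all but finitely many pairs with $3\le d\le n/2$, and asked about the $18$ pairs that remained~\cite[Thm.~1.4 and Question~1.5]{CLsingular}.
Using the normal cones of our strata, we answer their question in the negative for the $13$ pairs in \eqref{eq:open} (Theorem~\ref{thm:schon}).
We do not decide the other five.

\section{Three matroids on ten elements}
\label{sec:matroids}

A \emph{$(d,n)$--matroid} is a matroid of rank $d$ on $n$ elements, and a \emph{nonbasis} is a dependent set of size $d$.
The matroid is \emph{sparse paving} if any two nonbases have at most $d-2$ elements in common.
In that case every set of size $d-1$ is independent.
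The dual of a sparse paving matroid is sparse paving.
For a set $B$ of $d$ columns of a $d\times n$ matrix, we write $[B]$ for their determinant, which we need only up to sign.

\subsection{A tetrahedron and three lines}

\begin{definition}
Let $Q_4$ be the matroid of the standard basis $e_1,\dots,e_4$ of $\C^4$ together with the columns $p_1,p_2,q_1,q_2,r_1,r_2$ of
\[
	A_4=\begin{pmatrix}
	1&2&1&7&5&1\\
	2&1&7&1&5&1\\
	3&6&7&1&11&-1\\
	6&3&1&7&11&-1
	\end{pmatrix}.
\]
\end{definition}

These columns lie on three lines, which belong to the family
\begin{equation}
\label{eq:lines}
\begin{aligned}
	p(x)&=\bigl(x-1,\ x+1,\ k(x-1),\ k(x+1)\bigr),\\
	q(y)&=(y-1,\ y+1,\ y+1,\ y-1),\\
	r(t)&=(1,\ 1,\ t,\ t).
\end{aligned}
\end{equation}
Indeed, $p_i,q_j,r_m$ are proportional to $p(x_i),q(y_j),r(t_m)$ for
\begin{equation}
\label{eq:base}
	k=3,\quad (x_1,x_2)=(3,-3),\quad (y_1,y_2)=(\tfrac43,-\tfrac43),\quad (t_1,t_2)=(\tfrac{11}5,-1).
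\end{equation}
Put $F=(t-k)x-(t-1)y$ and $G=(t-k)x+k(t-1)y$.
Up to a factor $\pm2$, the determinant $[e_a,p(x),q(y),r(t)]$ is
\begin{equation}
\label{eq:FG}
	G+t(k+1),\qquad G-t(k+1),\qquad F-(k+1),\qquad F+(k+1)
\end{equation}
for $a=1,2,3,4$ respectively.

\begin{prop}
\label{prop:Q4}
The matroid $Q_4$ is sparse paving. Its nonbases are
\begin{gather}
\label{eq:Q4a}
\begin{gathered}
	e_1e_3p_1p_2,\quad e_2e_4p_1p_2,\quad e_1e_4q_1q_2,\quad e_2e_3q_1q_2,\\
	e_1e_2r_1r_2,\quad e_3e_4r_1r_2,\quad p_1p_2r_1r_2,\quad q_1q_2r_1r_2,
\end{gathered}\\
\label{eq:Q4b}
	e_4p_1q_1r_1,\quad e_3p_2q_2r_1,\quad e_2p_1q_2r_2,\quad e_1p_2q_1r_2 .
\end{gather}
\end{prop}

\begin{proof}
We find the vanishing minors of $A_4$, none of whose entries is zero.
With $z_1,\dots,z_4$ the coordinates on $\C^4$, the ratios of the rows are as follows.
\[
\begin{array}{c|cccccc}
	\toprule
	&p_1&p_2&q_1&q_2&r_1&r_2\\
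	\midrule
	z_2/z_1&2&1/2&7&1/7&1&1\\
	z_4/z_3&2&1/2&1/7&7&1&1\\
	z_3/z_1&3&3&7&1/7&11/5&-1\\
	z_4/z_2&3&3&1/7&7&11/5&-1\\
	z_4/z_1&6&3/2&1&1&11/5&-1\\
	z_3/z_2&3/2&6&1&1&11/5&-1\\
	\bottomrule
\end{array}
\]
Each row of the table has exactly one repetition, and these give the first six sets in \eqref{eq:Q4a}.

Next consider the $3\times3$ minors.
The points $e_a,p_1,p_2$ span a plane that contains a second vertex $e_b$.
This plane is also spanned by $e_a,e_b,p_1$, so by the table it contains no $q_j$ and no $r_m$.
The same argument applies to the pairs $q_1,q_2$ and $r_1,r_2$.
The remaining $3\times3$ minors are given by \eqref{eq:FG}, where the values of $F$ and $G$ are
\[
\begin{array}{c|cccc}
	\toprule
	&(x_1,y_1)&(x_1,y_2)&(x_2,y_1)&(x_2,y_2)\\
	\midrule
	F\text{ at }t_1&-4&-4/5&4/5&4\\
	G\text{ at }t_1&12/5&-36/5&36/5&-12/5\\
	F\text{ at }t_2&-28/3&-44/3&44/3&28/3\\
	G\text{ at }t_2&-20&-4&4&20\\
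	\bottomrule
\end{array}
\]
Since $k+1=4$, $t_1(k+1)=44/5$ and $t_2(k+1)=-4$, we obtain exactly \eqref{eq:Q4b}.

Finally, the plane $z_3-z_4=3(z_1-z_2)$ contains $p_1,p_2,r_1,r_2$ and no $q_j$, and the plane $z_3-z_4=z_2-z_1$ contains $q_1,q_2,r_1,r_2$ and no $p_i$.
By the previous paragraph, each plane is spanned by any three of its four points.
This decides every $4\times4$ minor involving some $r_m$.
The last one is nonzero because the lines $\{z_3=3z_1,\ z_4=3z_2\}$ and $\{z_4=z_1,\ z_3=z_2\}$ are skew.
No two of the twelve sets share three elements.
\end{proof}

\subsection{A bordered matrix}

\begin{definition}
Let $Q_5$ be the matroid of the columns of $(I_5\mid A_5)$, where
\[
	A_5=\begin{pmatrix}
	1&-1&1&0&1\\
	-1&1&0&1&1\\
	0&-1&-1&1&1\\
	-1&0&1&-1&1\\
	1&1&1&1&0
	\end{pmatrix}.
\]
\end{definition}

Write $(I|J)$ for the minor of $A_5$ with rows $I$ and columns $J$.
It corresponds to the set consisting of the columns of $I_5$ outside $I$ and the columns of $A_5$ in $J$.

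\begin{prop}
\label{prop:Q5}
The matroid $Q_5$ is sparse paving. The vanishing minors of $A_5$ are its determinant, its five zero entries, and
\begin{equation}
\label{eq:Q5}
\begin{gathered}
	(12|12),\quad(34|34),\\
	(13|25),\quad(24|15),\quad(14|35),\quad(23|45),\\
	(15|13),\quad(25|24),\quad(45|14),\quad(35|23).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Let $s$ be the permutation $(12)(34)$.
The transpose of $A_5$ is obtained from $A_5$ by permuting the rows by $s$, negating the first four rows, and negating the last column.
So $(I|J)=\pm(sJ|I)$, and therefore also $(I|J)=\pm(sI|sJ)$.
Up to these symmetries, every $2\times2$ minor other than $(i5|j5)=-1$ appears in the following table of the minors $(I|J)$.
\[
\begin{array}{c|rrrrrr|rrrr}
	\toprule
	I\backslash J&12&13&14&23&24&34&15&25&35&45\\
	\midrule
	12&0&1&1&-1&-1&1&2&-2&1&-1\\
	13&-1&-1&1&2&-1&1&1&0&2&-1\\
	14&-1&2&-1&-1&1&-1&2&-1&0&1\\
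	34&-1&-1&1&-1&1&0&1&-1&-2&2\\
	\bottomrule
\end{array}
\]
The orbits of the four zeros form the list \eqref{eq:Q5}.

For $I$ in the table and $a<b<c\le4$, expansion along the last row gives
\[
	(I5|ab5)=(I|b5)-(I|a5),\qquad (I5|abc)=(I|ab)-(I|ac)+(I|bc).
\]
Minors of the first kind are nonzero, since the last four entries in each row of the table are distinct.
For $abc=123,124,134,234$, those of the second kind are
\[
	(-2,-2,1,1),\quad(2,-3,-1,4),\quad(-4,1,2,-3),\quad(-1,-1,-2,-2)
\]
in the four rows.
By symmetry, no $3\times3$ minor using the last row or the last column vanishes.
The upper left $4\times4$ block of $A_5$ has inverse
\[
	\frac15\begin{pmatrix}1&-1&-2&-3\\-1&1&-3&-2\\3&2&-1&1\\2&3&1&-1\end{pmatrix},
\]
so its $3\times3$ minors are nonzero as well.

The vectors $(1,1,-1,-1,1)$ and $(1,1,-1,-1,-1)$ lie in the right and left kernels of $A_5$, which therefore has rank $4$.
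Its adjugate is a nonzero multiple of the outer product of these vectors, so all $4\times4$ minors are nonzero.

The ten minors \eqref{eq:Q5} have distinct row sets and distinct column sets, and their submatrices contain no zero entry.
Hence no two nonbases share four elements.
\end{proof}

\subsection{A prism and four points}
\label{sec:prism}

Here we use coordinates $(x_0,x_1,x_2;x_3)$ on $\C^4$ and read the indices $0,1,2$ modulo $3$.
Let $\delta_0,\delta_1,\delta_2$ be the standard basis of $\C^3$.
For $a_0+a_1+a_2=0$, consider the ten vectors
\begin{equation}
\label{eq:N}
\begin{gathered}
	u_i=(\delta_i;1),\qquad v_i=(\delta_i;-1),\qquad o=(a_0,a_1,a_2;0),\\
	q_0=(-2a_1,a_1,a_2;a_0),\quad q_1=(a_0,-2a_2,a_2;a_1),\quad q_2=(a_0,a_1,-2a_0;a_2).
\end{gathered}
\end{equation}
We call the six points $u_i,v_i$ the \emph{prism}.

\begin{definition}
Let $\omega$ be a primitive cube root of unity, and let $N$ be the matroid of the vectors \eqref{eq:N} for $(a_0,a_1,a_2)=(1,\omega,\omega^2)$.
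\end{definition}

\begin{prop}
\label{prop:N}
The matroid $N$ is sparse paving. Its nonbases are
\[
	o\,u_0u_1u_2,\qquad o\,v_0v_1v_2,\qquad o\,q_0q_1q_2,
\]
and, for $i=0,1,2$,
\[
	u_iv_iu_{i+1}v_{i+1},\qquad u_iu_{i+1}v_{i+2}q_i,\qquad o\,u_iv_iq_i,\qquad u_iv_{i+1}q_iq_{i+1}.
\]
\end{prop}

\begin{proof}
The cyclic shift of $x_0,x_1,x_2$ fixes the point $o$ of $\PP^3$ and raises the index of every other point by one.
We use this symmetry throughout, and sort the $4$-sets by the number of prism points that they contain.
Note that $q_0=(-2\omega,\omega,\omega^2;1)$.

\emph{At least three prism points.}
Any three prism points span one of the planes $x_i=0$ $(i=0,1,2)$ or $x_3=\pm x_0\pm x_1\pm x_2$.
The first three planes contain four prism points each, and contain neither $o$ nor $q_0$.
The other eight contain three prism points each.
Among them, $o$ lies exactly on $x_3=\pm(x_0+x_1+x_2)$, and $q_0$ lies exactly on $x_3=x_0+x_1-x_2$, the plane of $u_0,u_1,v_2$.

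\emph{Two prism points, $o$ and $q_0$.}
Let $\{j,k,l\}=\{0,1,2\}$ and $s,t=\pm1$.
The plane of $o,u_j,v_j$ is $x_k/a_k=x_l/a_l$.
For $q_0$ the ratios $x_i/a_i$ are $-2\omega,1,1$, so $q_0$ lies on this plane only for $j=0$.
The plane of $o,(\delta_j;s),(\delta_k;t)$ is
\[
	x_3=s\Bigl(x_j-\frac{a_j}{a_l}x_l\Bigr)+t\Bigl(x_k-\frac{a_k}{a_l}x_l\Bigr).
\]
At $q_0$ the left side is $1$, whereas the right side is $\pm3$ or $\pm(1+2\omega)$.

\emph{Two prism points, $q_0$ and $q_1$.}
The coordinates $m_{ab}=-m_{ba}$ of $q_0\wedge q_1$ are
\[
	m_{01}=4-\omega,\quad m_{02}=\omega-1,\quad m_{03}=m_{12}=\omega-\omega^2,\quad m_{13}=3\omega^2,\quad m_{23}=1-\omega^2 .
\]
We have $[u_j,v_j,q_0,q_1]=\pm m_{kl}\ne0$ and
\[
	[(\delta_j;s),(\delta_k;t),q_0,q_1]=\pm(m_{l3}-s\,m_{lj}-t\,m_{lk}).
\]
For $l=0$ this is nonzero because $|m_{01}|=\sqrt{21}>2\sqrt3=|m_{02}|+|m_{03}|$.
For $l=1$ it is nonzero because $m_{13}\pm m_{12}\in\{-2-\omega,\,-4-5\omega\}$ differs from $\pm m_{01}$.
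For $(j,k,l)=(0,1,2)$ it equals $\pm\bigl((1-\omega^2)+s(\omega-1)+t(\omega-\omega^2)\bigr)$, which vanishes only for $(s,t)=(1,-1)$.

\emph{At most one prism point.}
The vectors $o,q_0,q_1$ are independent and $q_0+q_1+q_2=2(1-\omega)\,o$.
So any three of $o,q_0,q_1,q_2$ span the plane $x_0+x_1+x_2=(\omega^2-\omega)x_3$, which contains no prism point.

This gives the fifteen sets in the statement, no two of which share three elements.
\end{proof}

\section{Singular matroid strata}
\label{sec:strata}

\subsection{Charts and realization spaces}

\begin{definition}
The \emph{stratum} of a $(d,n)$--matroid $Q$ is the locally closed subscheme $\Gr_Q\subseteq\Gr(d,n)$ obtained by inverting the Pl\"ucker coordinates of the bases of $Q$ and setting those of the nonbases equal to zero.
\end{definition}

If the first $d$ elements form a basis, then $\Gr_Q$ lies in the chart of matrices $(I_d\mid A)$, where the Pl\"ucker coordinates are the minors of $A$ up to sign.
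The torus $\Gm^n/\Gm$ acts by scaling the rows and columns of $A$.
Suppose that $Q$ is connected, as our three matroids are.
Then the nonzero entries of $A$ form a connected bipartite graph, and a unique torus element makes the entries on a fixed spanning tree equal to $1$.
Hence
\begin{equation}
\label{eq:torus}
	\Gr_Q\cong\cR(Q)\times\Gm^{n-1},
\end{equation}
where the quotient $\cR(Q)$ is the \emph{realization space} of $Q$.

A point of $\cR(Q)$ with values in a $\C$-algebra $S$ is a $d\times n$ matrix over $S$, up to $\mathrm{GL}_d(S)$ and column scaling, in which $[B]$ is a unit for each basis $B$ and is zero for each nonbasis.
All computations below are made over an arbitrary $S$, so they determine scheme structures.
We divide only by quantities that are nonzero in every realization over a field, and such quantities are units of $S$.

We say that a scheme has a \emph{node} at a closed point if its complete local ring there is $\C[[u,v,z_1,\dots,z_r]]/(uv)$ for some $r\ge0$.
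At a node the scheme is reduced and singular.

\subsection{The equations of the three strata}
\label{sec:equations}

We solve successively for variables that occur linearly with unit coefficient, as in~\cite{CLschon,CLsingular}.

\begin{prop}
\label{prop:node4}
The realization space $\cR(Q_4)$ has a node at the point defined by $A_4$, where two smooth threefolds cross.
\end{prop}

\begin{proof}
Take a realization $(I_4\mid A)$. All entries of $A$ are units.
The first six nonbases in \eqref{eq:Q4a} say that $z_2/z_1$ and $z_4/z_3$ agree on $r_1,r_2$, that $z_3/z_1$ and $z_4/z_2$ agree on $p_1,p_2$, and that $z_4/z_1$ and $z_3/z_2$ agree on $q_1,q_2$.
Up to a common scalar, there is a unique scaling of the rows for which the three lines $r_1r_2$, $p_1p_2$, $q_1q_2$ take the form
\[
	\{z_2=z_1,\ z_4=z_3\},\qquad\{z_3=kz_1,\ z_4=k'z_2\},\qquad\{z_4=z_1,\ z_3=lz_2\}.
\]
The determinants $[p_1p_2r_1r_2]$ and $[q_1q_2r_1r_2]$ are unit multiples of $k-k'$ and $l-1$.
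So the last two nonbases in \eqref{eq:Q4a} say that $k'=k$ and $l=1$.
The value of $z_2-z_1$ at $p_i$ or $q_j$ is a unit, as these points are not on the line $r_1r_2$.
Hence the columns have unique scalings $p_i=p(x_i)$, $q_j=q(y_j)$, $r_m=r(t_m)$ as in \eqref{eq:lines}.

By \eqref{eq:FG} and \eqref{eq:Q4b}, $\cR(Q_4)$ is therefore an open neighborhood of the point \eqref{eq:base} in the subscheme of $\A^7$ defined by
\begin{align*}
	(t_1-k)x_1-(t_1-1)y_1&=-(k+1),\\
	(t_1-k)x_2-(t_1-1)y_2&=k+1,\\
	(t_2-k)x_1+k(t_2-1)y_2&=t_2(k+1),\\
	(t_2-k)x_2+k(t_2-1)y_1&=-t_2(k+1).
\end{align*}
Near \eqref{eq:base} we may use the coordinates $k$, $x_\pm=x_1\pm x_2$, $y_\pm=y_1\pm y_2$ and
\[
	\sigma=\frac{t_1-k}{t_1-1},\qquad\tau=\frac{t_2-k}{k(t_2-1)} .
\]
At that point $x_+=y_+=0$, $\sigma=-\frac23$ and $\tau=\frac23$.
Taking the sum and difference of the first two equations, and of the last two, gives the equivalent system
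\begin{gather*}
	y_+=\sigma x_+,\qquad y_+=-\tau x_+,\\
	\sigma x_--y_-=-\frac{2(k+1)}{t_1-1},\qquad \tau x_--y_-=\frac{2t_2(k+1)}{k(t_2-1)} .
\end{gather*}
Since $\sigma-\tau$ is a unit near \eqref{eq:base}, the second line determines $x_-$ and $y_-$.
After eliminating $y_+$, we are left with the single equation
\[
	x_+(\sigma+\tau)=0
\]
in the coordinates $k,\sigma,\tau,x_+$, and both factors vanish at \eqref{eq:base}.
\end{proof}

\begin{prop}
\label{prop:node5}
The realization space $\cR(Q_5)$ is an open neighborhood of $(1,1)$ in the plane curve
\[
	(x^2-y)(1-xy^2)=0 .
\]
In particular it has a node.
\end{prop}

\begin{proof}
Take a realization $(I_5\mid A)$.
Scale so that the $(2,2)$ entry of $A$ and the eight nonzero entries of its last row and column equal $1$.
Each of the last eight minors in \eqref{eq:Q5} then equates two entries, and we get
\[
	A=\begin{pmatrix}
	a&-x&a&0&1\\
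	-y&1&0&1&1\\
	0&-x&-x&1&1\\
	-y&0&a&-y&1\\
	1&1&1&1&0
	\end{pmatrix}.
\]
The minors $(12|12)$ and $(34|34)$ are $\pm(a-xy)$, so $a=xy$.
The only remaining equation is $\det A=0$.
Up to sign, $\det A$ is the determinant of the $3\times3$ matrix $(A_{ij}-A_{i1}-A_{1j}+A_{11})_{2\le i,j\le4}$.
Subtracting the last column of that matrix from its first, we find
\[
	\det\begin{pmatrix}x&y&xy+y+1\\-1&-x&xy+1\\x+y&xy+y&xy\end{pmatrix}
	=x^2-y-x^3y^2+xy^3=(x^2-y)(1-xy^2).
\]
The point $(x,y)=(1,1)$ gives $A_5$, so it lies in $\cR(Q_5)$.
Both factors vanish there, with independent gradients $(2,-1)$ and $(-1,-2)$.
\end{proof}

\begin{prop}
\label{prop:double}
We have $\cR(N)\cong\Spec\C[x]/(x^2+x+1)^2$.
\end{prop}

\begin{proof}
We impose the nonbases of Proposition~\ref{prop:N} in turn.
The vectors $u_0,v_0,u_1,v_1$ satisfy a linear relation with unit coefficients, so we may scale them to have $u_0-v_0=u_1-v_1=2c$ for some vector $c$.
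Then $u_0,u_1,u_2,c$ is a basis.
The other two nonbases inside the prism say that the $u_0$- and $u_1$-coordinates of $v_2$ vanish, so we may also arrange that $u_2-v_2=2c$.
These scalings are unique up to a common factor.
In the basis $u_0-c,\,u_1-c,\,u_2-c,\,c$ the prism is as in \eqref{eq:N}, and only the scalings of $o$ and the $q_i$ remain free.

The nonbases $o\,u_0u_1u_2$ and $o\,v_0v_1v_2$ say that $o=(a_0,a_1,a_2;0)$ with $a_0+a_1+a_2=0$.
The coordinates $x_0,x_1,x_2$ of $o$ and of each $q_i$ are units.
The nonbases $o\,u_iv_iq_i$ and $u_iu_{i+1}v_{i+2}q_i$ say that, after a unique scaling, $q_i$ has coordinates
\[
	x_i=t_i,\qquad x_{i+1}=a_{i+1},\qquad x_{i+2}=a_{i+2},\qquad x_3=t_i+a_{i+1}-a_{i+2}
\]
for some $t_i$.

The line $u_iv_{i+1}$ is cut out by the forms $x_{i+2}$ and $x_3-x_i+x_{i+1}$.
Their values are $(a_{i+2},\,2a_{i+1}-a_{i+2})$ at $q_i$ and $(a_{i+2},\,2t_{i+1}+a_{i+2}-2a_i)$ at $q_{i+1}$.
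Hence
\[
	[u_i,v_{i+1},q_i,q_{i+1}]=\pm2a_{i+2}\,(t_{i+1}+2a_{i+2}).
\]
These three nonbases therefore give $t_i=-2a_{i+1}$ for all $i$, and the configuration is \eqref{eq:N}.

One equation is left.
Put $d_i=a_{i+2}-a_{i+1}$, so that $q_i-o=(d_i\delta_i;a_i)$.
Then
\begin{equation}
\label{eq:quartic}
	\pm[o,q_0,q_1,q_2]=a_0^2d_1d_2+a_1^2d_2d_0+a_2^2d_0d_1 .
\end{equation}
Scale $o$ so that $(a_0,a_1,a_2)=(1,x,-1-x)$.
The right side of \eqref{eq:quartic} becomes
\[
	(x+2)(x-1)-x^2(x-1)(2x+1)-(x+1)^2(2x+1)(x+2)=-4(x^2+x+1)^2 .
\]
So $\cR(N)$ is open in $\Spec\C[x]/(x^2+x+1)^2$.
It contains $x=\omega$ by the definition of $N$, and $x=\omega^2$ by complex conjugation.
\end{proof}

\begin{remark}
The square is forced by symmetry.
The quartic \eqref{eq:quartic} on the plane $a_0+a_1+a_2=0$ is invariant under the cyclic shift.
In coordinates $\xi,\eta$ on which the shift acts by $\omega,\omega^2$, the only invariant monomial of degree four is $\xi^2\eta^2$.
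\end{remark}

\subsection{The classification}

The \emph{free extension} $Q^+$ of a $(d,n)$--matroid $Q$ is the $(d,n+1)$--matroid whose bases are those of $Q$ and the sets $I\cup\{n+1\}$ with $I$ independent of size $d-1$.
The first assertion below is a special case of the results on principal extensions in~\cite[\S3]{CLsingular}.

\begin{lem}
\label{lem:extend}
Let $Q$ be a $(d,n)$--matroid, and let $d'\ge d$ and $n'-d'\ge n-d$.
There is a $(d',n')$--matroid $Q'$ with a smooth surjective morphism $\Gr_{Q'}\to\Gr_Q$.
If $Q$ is sparse paving, then $Q'$ may be taken sparse paving.
\end{lem}

\begin{proof}
Orthogonal complement identifies the strata of a matroid and of its dual, so it suffices to treat $Q'=Q^+$.
Append a column $y\in\A^d$ to $(I_d\mid A)\in\Gr_Q$.
For a set $I$ of size $d-1$, the determinant $[I,y]=\sum_by_b[I,e_b]$ is a linear form in $y$.
It is identically zero if $I$ is dependent, and it has a unit coefficient if $I$ is independent.
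Thus $\Gr_{Q^+}$ is an open subscheme of $\Gr_Q\times\A^d$ that meets every fiber.
If $Q$ is sparse paving, then $Q^+$ has the same nonbases as $Q$.
\end{proof}

We use the following known results.
All strata of rank at most $2$ are smooth (see~\cite{Corey}).
All strata of $\Gr(3,n)$ are smooth for $n\le11$, some stratum of $\Gr(3,n)$ is singular for each $n\ge12$, and all strata of $\Gr(4,n)$ are smooth for $n\le9$~\cite[Thms.~1.1--1.3]{CLsingular}.

\begin{thm}
\label{thm:main}
Let $0<d<n$ and $m=\min(d,n-d)$.
All matroid strata of the complex Grassmannian $\Gr(d,n)$ are smooth if and only if
\[
	m\le2,\qquad\text{or}\qquad m=3\text{ and }n\le11,\qquad\text{or}\qquad n\le9 .
\]
If $m\ge4$ and $n\ge10$, then some sparse paving $(d,n)$--matroid has a stratum with a node.
If moreover $(d,n)\ne(5,10)$, then some sparse paving $(d,n)$--matroid has a nonempty stratum that is nowhere reduced.
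\end{thm}

\begin{proof}
The cases $m\le3$ and $n\le9$ follow from the results just quoted and duality.
Suppose that $m\ge4$ and $n\ge10$.
For $(d,n)=(5,10)$, the stratum of $Q_5$ has a node by Proposition~\ref{prop:node5} and \eqref{eq:torus}.
Otherwise, after dualizing if necessary, we have $d\ge4$ and $n-d\ge6$.
Apply Lemma~\ref{lem:extend} to $Q_4$ and to $N$.
A smooth morphism only adjoins power series variables to the complete local rings at closed points.
So the first resulting stratum has a node by Proposition~\ref{prop:node4}, and the second is nowhere reduced by Proposition~\ref{prop:double}.
\end{proof}

Thus all matroids on at most nine elements have smooth strata, while both nodes and nilpotents occur on ten elements.
Table~\ref{tab:least} records the threshold in each rank.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccc}
	\toprule
	rank $d$&3&4&5&6&7&8&$\ge9$\\
	\midrule
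	least $n$&12&10&10&10&11&12&$d+3$\\
	\bottomrule
\end{tabular}
\medskip
\caption{The least $n$ for which $\Gr(d,n)$ has a singular matroid stratum.}
\label{tab:least}
\end{table}

\begin{remark}
The $(3,12)$--matroid described in~\cite[\S1]{KuhneLarson} has realization space $\Spec\C[x]/(x^2-2)^2$.
By Lemma~\ref{lem:extend} and Theorem~\ref{thm:main}, every complex Grassmannian with a singular stratum therefore has a non-reduced one, with the possible exception of $\Gr(5,10)$.
We do not know whether that exception occurs.
\end{remark}

\section{Tropicalization and initial degenerations}
\label{sec:trop}

\subsection{Corank vectors and normal cones}

The variety $\Gr^\circ(d,n)$ is closed in the dense torus $T$ of Pl\"ucker space.
For an integer weight vector $w$, its \emph{initial degeneration} $\init_w\Gr^\circ(d,n)\subseteq T$ is cut out by the terms of least $w$-weight of the elements of its ideal.
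Equivalently, it is the fiber over $t=0$ of the closure of
\begin{equation}
\label{eq:family}
	\{(t^{-w}\cdot p,\ t):p\in\Gr^\circ(d,n),\ t\ne0\}\subseteq T\times\A^1 .
\end{equation}
It is nonempty exactly when $w$ lies in the tropical Grassmannian~\cite{MaclaganSturmfels}.

For a sparse paving $(d,n)$--matroid $Q$, the \emph{corank vector} $w(Q)$ takes the value $0$ on bases and $1$ on nonbases.
Corey and Luber used a corank vector to obtain a reducible initial degeneration of $\Gr^\circ(3,8)$~\cite[\S5]{CLschon}.
Their method passes through inverse limits of strata~\cite{Corey}.
For our purpose, the classical deformation to the normal cone suffices.

\begin{prop}
\label{prop:cone}
Let $Q$ be a sparse paving $(d,n)$--matroid.
Then the scheme $\init_{w(Q)}\Gr^\circ(d,n)$ is open in the normal cone of $\Gr_Q$ in $\Gr(d,n)$.
If $\Gr_Q$ is a local complete intersection at a closed point $z$, then the projection
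\[
	\init_{w(Q)}\Gr^\circ(d,n)\longrightarrow\Gr_Q
\]
is smooth over a neighborhood of $z$, and $z$ lies in its image.
\end{prop}

\begin{proof}
Normalize the Pl\"ucker coordinate of one basis of $Q$ to be $1$.
Let $\Spec S\subseteq\Gr(d,n)$ be the open set where the coordinates of all bases of $Q$ are nonzero.
Let $f_1,\dots,f_r\in S$ be the coordinates of the nonbases and put $J=(f_1,\dots,f_r)$, so that $\Gr_Q=\Spec S/J$.

The coordinate ring of the closure of \eqref{eq:family} is the subalgebra of $S[(f_1\cdots f_r)^{-1},t^{\pm1}]$ generated by $t$, the coordinates of the bases and their inverses, and the elements $(f_i/t)^{\pm1}$.
It contains each $f_i=t\cdot(f_i/t)$, and hence contains $S$.
So it is the localization of the extended Rees algebra $S[t,J/t]$ at the elements $f_i/t$.
Its quotient by $t$ is the localization of $\bigoplus_{j\ge0}J^j/J^{j+1}$ at the classes $\bar f_i\in J/J^2$.
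This proves the first assertion.

Now suppose that $\Gr_Q$ is a local complete intersection at $z$.
Since $\Spec S$ is smooth, $J$ is generated by a regular sequence near $z$.
The normal cone is then a vector bundle near $z$, with fiber $(J/\mathfrak m_zJ)^*$ at $z$.
Every nonbasis has rank $d-1$, and the determinant has nonzero differential at a $d\times d$ matrix of rank $d-1$.
Thus $f_i\notin\mathfrak m_z^2$, and in particular $f_i\notin\mathfrak m_zJ$.
Each $\bar f_i$ is therefore a nonzero linear form on the fiber, and some point of the fiber avoids all their zero sets.
\end{proof}

\subsection{Singular initial degenerations}

\begin{thm}
\label{thm:schon}
Let $4\le d\le n-4$ and $n\ge10$.
Then $\Gr^\circ(d,n)$ has an initial degeneration with a node, so it is not sch\"on.
If $(d,n)\ne(5,10)$, it also has a nonempty initial degeneration that is nowhere reduced.
\end{thm}

\begin{proof}
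Take the sparse paving matroids constructed in the proof of Theorem~\ref{thm:main}.
At the nodes of the first stratum, and at all closed points of the second, the complete local ring is a power series ring modulo $uv$ or $u^2$ respectively.
These rings are complete intersections, so Proposition~\ref{prop:cone} applies.
\end{proof}

\begin{ex}
The stratum $\Gr_N$ has dimension $9$, hence codimension $15$ in $\Gr(4,10)$, and $N$ has exactly $15$ nonbases.
Their coordinates form a regular sequence at each point of $\Gr_N$, so the $\bar f_i$ trivialize the normal bundle.
Proposition~\ref{prop:cone} and \eqref{eq:torus} give
\[
	\init_{w(N)}\Gr^\circ(4,10)\cong\Spec\bigl(\C[x]/(x^2+x+1)^2\bigr)\times\Gm^{24}.
\]
\end{ex}

Up to duality, the pairs in~\cite[Question~1.5]{CLsingular} that are not covered by Theorem~\ref{thm:schon} are
\[
	(3,9),\quad(3,10),\quad(3,11),\quad(4,8),\quad(4,9).
\]
All matroid strata of these five Grassmannians are smooth.
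By Proposition~\ref{prop:cone}, a singular initial degeneration of one of them cannot come from the corank vector of a sparse paving matroid.

\section*{Computations}

The smoothness theorems quoted from~\cite{CLsingular} are computer-assisted, and we use them only for the smooth cases of Theorem~\ref{thm:main} and the statements that depend on those cases.
The constructions and proofs given here use no computer calculation.

\end{document}
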